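\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{Pasting of tangent norms and the local embedding dimension of Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least number $N(n)$ such that every $n$-dimensional Finsler manifold embeds, locally and isometrically, into an $N(n)$-dimensional space with a smooth and strongly convex norm. The main result is that $N(n)\leq 3n-1$, that $N(n)\leq 3n-2$ for even $n$, and that these bounds are attained for $n=2^r+1$ and $n=2^r+2$ respectively. This determines $N(n)$ for all $n\leq 6$ and for infinitely many other $n$. In general $N(n)=3n-O(\log n)$.\par
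In particular the bound $2n$ quoted in the literature fails for every $n\geq 3$. We give an explicit analytic counterexample. It still requires $3n-O(\log n)$ dimensions if one allows either non-smooth norms or immersions of class $C^1$.\par
The lower bounds come from the requirement that the norms of two tangent planes agree on their intersection. The embeddings are cubic polynomials.
\end{abstract}

\begin{keyword}
Finsler metrics \sep Isometric embeddings \sep Nonsingular bilinear maps \sep Jets
\MSC[2020] 53B40 \sep 53B25 \sep 58A20 \sep 52A21 \sep 57R40
\end{keyword}

\end{frontmatter}

\setcounter{tocdepth}{2}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
Let $V$ be a \emph{Minkowski space}, that is, a finite dimensional real vector space with a smooth and strongly convex norm. Every submanifold of $V$ inherits a Finsler metric. Burago and Ivanov \cite{BI94} showed that compact Finsler manifolds arise in this way, and also that the dimension of $V$ cannot be bounded in terms of the dimension of the manifold. This leaves the local question, which is the Finsler counterpart of Schl\"afli's problem for Riemannian metrics. What is the least number $N(n)$ such that each point of each $n$-dimensional Finsler manifold has a neighbourhood that embeds smoothly and isometrically into some Minkowski space of dimension $N(n)$?\par
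For surfaces the answer is $4$. The embeddings were constructed, for reversible metrics, in \cite{BI11}, and Ivanov \cite{Iv18} showed that three dimensions do not suffice. For general $n$ the literature records the bound $N(n)\leq 2n$, see \cite[Remark 1.5]{BI11} and the introduction of \cite{FW21}. To my knowledge no value of $N(n)$ with $n\geq 3$ was known.\par
In this article I show that the correct order is $3n$, by:
\begin{itemize}
\item[a)] constructing local isometric embeddings of all Finsler metrics in dimension $3n-1$;
\item[b)] proving that the second fundamental form of an isometric immersion of a generic metric in any smaller dimension is a nonsingular bilinear map, to which the topology of projective spaces applies.
\end{itemize}
The reason behind b) is easy to describe. If the codimension is small, then the tangent planes at nearby points of a submanifold, seen as linear subspaces of $V$, cannot all be independent of each other. Their norms are restrictions of a single norm, so they agree wherever two planes meet. These \emph{pasting conditions} form an overdetermined system, which most Finsler metrics do not satisfy. Throughout the article $n\geq 2$.
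\begin{thm}[Main result, first part]\label{thm:first}
Every point of an $n$-dimensional Finsler manifold has a neighbourhood that embeds smoothly and isometrically into a Minkowski space of dimension $3n-1$ if $n$ is odd, and of dimension $3n-2$ if $n$ is even.
\end{thm}
Like the bound in Whitney's embedding theorem, these bounds are attained infinitely often.
\begin{thm}[Main result, continued]\label{thm:second}
For every $r\geq 1$,
\begin{equation}
N(n)=3n-1\ \text{ if } n=2^r+1,\qquad N(n)=3n-2\ \text{ if } n=2^r+2 .
\end{equation}
For all $n\geq 3$ we have $N(n)\geq 2n+2$ and $N(n)\geq 3n-1-6\log_2 n$.
\end{thm}
Thus $N(3)=8$, $N(4)=10$, $N(5)=14$, $N(6)=16$ and $N(n)/n\to 3$. For the values of $n$ not listed in theorem \ref{thm:second}, the first of which is $7$, we determine $N(n)$ only up to the logarithmic term. The lower bounds are not an effect of smoothness assumptions: an explicit analytic metric needs $3n-O(\log n)$ dimensions both for $C^2$ immersions into arbitrary normed spaces and for $C^1$ immersions into Minkowski spaces. So there is no local analogue of the Nash--Kuiper theorem for Minkowski targets.

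\subsection*{Structure of the article}
Section \ref{sec:defs} introduces the notions we need and states the main theorem in full. Theorem \ref{thm:first} is proved in two steps: section \ref{sec:model} constructs a polynomial map, and section \ref{sec:norm} constructs a norm for which that map is isometric. Section \ref{sec:violate} treats the explicit metric by means of first order pasting conditions. Section \ref{sec:sharp} uses jets of high order to gain the last dimension needed for theorem \ref{thm:second}.

\subsection*{Motivations and relations to other work}
The bound $2n$ is attributed to Gu in \cite{FW21}, and both \cite{BI11} and \cite{FW21} refer to \cite{Shen}. I have not seen Gu's original paper. What is refuted here is the statement as quoted, read as a statement about all tangent vectors over a neighbourhood of a point. Our obstruction says nothing against embeddings that are isometric only on a narrow cone of directions.\par
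The plan of prescribing the map first, correcting it by cubic terms and then fitting a norm to it is due to Burago and Ivanov \cite{BI11}, who carried it out for surfaces with a tangential correction. The new ingredient in higher dimensions is the normal correction of subsection \ref{subs:normal}. The quadratic part of our map, together with the numbers $3n-1$ and $3n-2$, appears in Harrison's work on immersions without parallel tangent lines \cite{Har}; see also \cite{GT}. No metric is involved there.\par
For surfaces in three-space, Ivanov \cite{Iv18} differentiated the isometry equation along vectors that are orthogonal for the second fundamental form, and lemma \ref{lem:pasteC2} is a version of this in any codimension. The terms \emph{pasting conditions} and \emph{infinitesimal pasting conditions} are taken from B\"achtold \cite{Bae}, who turns agreement on intersections into first order equations for polynomials given on the planes of a Grassmannian. Counting jets is a classical way to exclude Riemannian embeddings \cite{GR}. Here the ambient norm is an additional unknown, which depends on more variables than the metric does, so the count has to be made at a singular point of the tangent map.

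\section{Definitions and statement of main results}\label{sec:defs}
\subsection{Conventions on norms and Finsler metrics}
Smooth means $C^\infty$. A \emph{norm} on a finite dimensional real vector space $V$ is a convex, positively homogeneous function $\Phi$ that is positive away from $0$. It is \emph{symmetric} if it is even. It is a \emph{Minkowski norm} if, away from $0$, it is smooth and $\Hess\Phi^2$ is positive definite. A \emph{Finsler metric} on $M$ is a function $F(x,v)$ on $TM$, smooth away from the zero section, whose restriction to each tangent space is a Minkowski norm. It is \emph{reversible} if all these norms are symmetric.\par
A $C^1$ map $f:M\to V$ is \emph{isometric} if
\begin{equation}\label{eq:iso}
\Phi(df_x v)=F(x,v)\qquad\text{for all }(x,v)\in TM .
\end{equation}
Such a map is an immersion. If $f$ is $C^2$, its \emph{second fundamental form} at $x$ is the symmetric bilinear map
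\begin{equation}
(w,v)\mapsto d^2f_x(w,v)\ \bmod\ \im df_x
\end{equation}
with values in $V/\im df_x$. Further notation is listed in section \ref{sec:conventions}.

\subsection{Nonsingular bilinear maps}\label{subs:bilinear}
\begin{defn}
A bilinear map $B$ is \emph{nonsingular} if $B(w,v)=0$ implies $w=0$ or $v=0$. We denote by $\nu(n)$ the least $m$ for which there is a nonsingular symmetric bilinear map $\R^n\times\R^n\to\R^m$, and by $\mu(n)$ the least $m$ for which there is a nonsingular bilinear map $\R^n\times\R^{n-1}\to\R^m$.
\end{defn}
Put
\begin{equation}
m_n:=\begin{cases}2n-1&\text{if $n$ is odd,}\\ 2n-2&\text{if $n$ is even.}\end{cases}
\end{equation}
Multiplication of real polynomials of degree $<n$ is nonsingular and symmetric. For even $n$ the same holds for complex polynomials of degree $<n/2$. Hence
\begin{equation}\label{eq:trivial}
n\leq\mu(n)\leq\nu(n)\leq m_n .
\end{equation}
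For lower bounds we use the following known facts about smooth embeddings and immersions of $\RP^k$, $k\geq 2$.
\begin{enumerate}
\item[(T1)] $\RP^k$ does not embed in $\R^{k+1}$ \cite{Hopf}.
\item[(T2)] If $k=2^r$, then $\RP^k$ does not embed in $\R^{2k-1}$ \cite[\S 11]{MS}.
\item[(T3)] If $k=2^r+1$, then $\RP^k$ does not embed in $\R^{2k-2}$ \cite{Lev,Mah}. For $k=3$ this is (T1).
\item[(T4)] Let $\alpha(j)$ be the number of ones in the binary expansion of $j\geq 1$. Then $\RP^{2(j+\alpha(j)-1)}$ does not immerse in $\R^{4j-2\alpha(j)}$ \cite{Dav}.
\item[(T5)] If there is a nonsingular bilinear map $\R^{k+1}\times\R^{k+1}\to\R^m$ with $m>k+1$, then $\RP^k$ immerses in $\R^{m-1}$ \cite{Gin}.
\end{enumerate}
The next lemma collects their standard consequences.
\begin{lem}\label{lem:nu}
If $n=2^r+1$ or $n=2^r+2$ with $r\geq 1$, then $\nu(n)=m_n$. For $n\geq 3$ we have $\nu(n)\geq n+2$. For all $n$ we have $\mu(n)\geq 2n-1-6\log_2 n$.
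\end{lem}
\begin{proof}
Let $B:\R^n\times\R^n\to\R^m$ be nonsingular and symmetric, with $n\geq 3$. Following Hopf \cite{Hopf}, map $\RP^{n-1}$ to $S^{m-1}$ by $[x]\mapsto B(x,x)/|B(x,x)|$. This map is injective because $B(x,x)-c^2B(y,y)=B(x-cy,x+cy)$. It is an immersion because $B(x,y)=cB(x,x)$ forces $y=cx$. It is not onto, since $\RP^{n-1}$ is not a sphere. So $\RP^{n-1}$ embeds in $\R^{m-1}$, and the first two claims follow from (T1)--(T3) and \eqref{eq:trivial}.\par
The last claim is empty for $n\leq 3$. For $n\geq 4$ put $k=n-2$, $l=\lfloor\log_2k\rfloor$ and $j=\lfloor k/2\rfloor-l+1$. Then $1\leq j\leq k/2$, so $\alpha(j)\leq l$ and $2(j+\alpha(j)-1)\leq k$. By (T5), $\RP^k$ immerses in $\R^{\mu(n)-1}$. Hence (T4) gives
\begin{equation*}
\mu(n)-1>4j-2\alpha(j)\geq 2k+2-6l\geq 2n-2-6\log_2n .\qedhere
\end{equation*}
\end{proof}

\subsection{Pasting conditions}
If $f$ is isometric for some norm, then
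\begin{equation}
F(x,v)=F(x',v')\qquad\text{whenever}\qquad df_xv=df_{x'}v' .
\end{equation}
The norm does not appear in this condition. We shall use its first order version, for a Finsler metric $F$ on an open subset of $\R^n$.
\begin{defn}\label{def:paste}
Let $\beta:\R^n\times\R^n\to\R^m$ be bilinear. We say that $F$ satisfies the \emph{infinitesimal pasting conditions for $\beta$ at $x$} if there is a bilinear map $\Gamma:\R^n\times\R^n\to\R^n$ such that
\begin{equation}\label{eq:paste}
F_x(x,v)\,w=F_v(x,v)\,\Gamma(w,v)\qquad\text{whenever }\beta(w,v)=0,\ v\neq 0 .
\end{equation}
Here $F_x$ and $F_v$ are the partial differentials of $F$.
\end{defn}
For nonsingular $\beta$ these conditions are empty. The following metric is designed to satisfy them only when $\beta$ is very nearly nonsingular. Fix real numbers $c_1,\dots,c_n$ that are algebraically independent over $\mathbb{Q}$ and put
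\begin{equation}\label{eq:example}
F^*(x,v):=|v|\prod_{i,j=1}^n\Bigl(i+\frac{v_j^2}{|v|^2}\Bigr)^{c_jx_i}.
\end{equation}
Since $F^*(0,v)=|v|$, this is a reversible, real analytic Finsler metric on a sufficiently small ball $U^*\subset\R^n$ around $0$.

\subsection{Cubic models}
The graph of $\frac12B(x,x)$, with $B$ nonsingular and symmetric, is free of pasting conditions. This does not suffice, because the norm must also be strongly convex. For example, if $F$ does not depend on $x$, a norm making the graph isometric would be constant along each affine subspace $\{v\}\times B(\R^n,v)$ near $(v,0)$. Convexity will come from terms of degree three.\par
By a \emph{cubic map} we mean a homogeneous polynomial map of degree three between real vector spaces. If $G$ is cubic, its derivative $\partial_vG(x)=dG_x(v)$ is linear in $v$ and quadratic in $x$.
\begin{defn}\label{def:model}
Let $F_0$ be a Minkowski norm on $\R^n$ and $L=\frac12F_0^2$. Let $B:\R^n\times\R^n\to\R^m$ be nonsingular and symmetric, and let $T:\R^n\to\R^n$ and $G:\R^n\to\R^m$ be cubic maps. A vector $a\in\R^m$ \emph{supports} $v\in\R^n\setminus 0$ if $a\perp B(\R^n,v)$ and the quadratic form
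\begin{equation}\label{eq:support}
x\mapsto dL_v\bigl(\partial_vT(x)\bigr)+\langle a,\partial_vG(x)\rangle
\end{equation}
is positive definite. The triple $(B,T,G)$ is a \emph{cubic model of codimension $m$} for $F_0$ if every $v\neq0$ is supported by some $a$.
\end{defn}

\subsection{Statement of the main results}
We give the set of Finsler metrics on $M$ the Whitney $C^\infty$ topology, by restricting them to the unit sphere bundle of an auxiliary Riemannian metric.
\begin{thm}[Main theorem]\label{thm:main}
Let $M$ be a manifold of dimension $n\geq 2$.
\begin{itemize}
\item[a)] For every Finsler metric on $M$, every point has a neighbourhood that embeds isometrically into a Minkowski space of dimension $n+m_n$. The embedding may be taken polynomial of degree at most three in any given chart. If the metric is reversible, the norm may be taken symmetric.
\item[b)] If a nonempty open subset of $(U^*,F^*)$ has a $C^2$ isometric immersion into a space $V$ with an arbitrary norm, then $\dim V\geq n+\nu(n)-1$.
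\item[c)] If $V$ is a Minkowski space with $\dim V<n+\mu(n)$, then for almost every $x\in U^*$ the normed space $(\R^n,F^*(x,\cdot))$ has no linear isometric embedding into $V$. In particular no nonempty open subset of $(U^*,F^*)$ has a $C^1$ isometric immersion into $V$.
\item[d)] For a residual, hence dense, set of Finsler metrics on $M$, no nonempty open subset of $M$ has a smooth isometric immersion into a Minkowski space of dimension less than $n+\nu(n)$. The same holds within the set of reversible metrics.
\end{itemize}
\end{thm}
Part a) contains theorem \ref{thm:first}. Parts a) and d) give
\begin{equation}
n+\nu(n)\leq N(n)\leq n+m_n ,
\end{equation}
so theorem \ref{thm:second} follows from lemma \ref{lem:nu} and \eqref{eq:trivial}.
\begin{rem}
By part b) and lemma \ref{lem:nu}, for $n\geq 3$ the metric \eqref{eq:example} has no local $C^2$ isometric immersion into any normed space of dimension $2n$.
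\end{rem}

\section{Constructing a cubic model}\label{sec:model}
The aim of this section is the following
\begin{prop}\label{prop:model}
Every Minkowski norm $F_0$ on $\R^n$ has a cubic model of codimension $m_n$.
\end{prop}
The term $T$ will take care of the vectors $v$ close to one line or plane, and the term $G$ of all the others. We keep the notation $L=\frac12F_0^2$.

\subsection{The tangential term}
\begin{lem}\label{lem:tangential}
Let $P\subset\R^n$ be a subspace of dimension one or two. There is a cubic map $T:\R^n\to P$ such that $dL_v(\partial_vT(x))>0$ for all $v\in P\setminus0$ and all $x\in\R^n\setminus 0$.
\end{lem}
\begin{proof}
It suffices to find a cubic map $T_0:P\to P$ with this property for $x\in P\setminus0$. Indeed, write $x=x_P+x'$ with $x_P\in P$, $x'\perp P$, and put $T(x)=T_0(x_P)+|x'|^2x_P$. For $v\in P\setminus 0$ we get
\begin{equation}
dL_v(\partial_vT(x))=dL_v(\partial_vT_0(x_P))+2L(v)|x'|^2 ,
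\end{equation}
which is positive for $x\neq0$. If $P$ is a line, take $T_0(x)=x^3$ in a linear coordinate.\par
Let $P$ be a plane and restrict $L$ to it. Choose $e_2\in P\setminus 0$ maximising $L(v)/L(-v)$. Then $dL_{e_2}$ and $dL_{-e_2}$ are proportional. Let $e_1$ span their common kernel and use coordinates with respect to the basis $e_1,e_2$. Then $\partial_1L$ vanishes on the axis $v_1=0$. Moreover $\partial_1^2L$ is positive and homogeneous of degree zero. By the mean value theorem and continuity,
\begin{equation}
\partial_1L(v)=\rho(v)\,v_1 ,
\end{equation}
where $\rho$ lies between two positive constants. By homogeneity we may assume that $v$ lies on the compact curve $dL_v(v)=2L(v)=1$ and that $x_1^2+x_2^2=1$. Consider
\begin{equation}
T_1(x)=\Bigl(\frac{\lambda}{3}x_1^3+x_1x_2^2\Bigr)e_1+\frac13x_2^3\,e_2 .
\end{equation}
We have $\partial_vT_1(x)=x_2^2\,v+(\lambda v_1x_1^2+2v_2x_1x_2)\,e_1$, and therefore
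\begin{align}
dL_v(\partial_vT_1(x))&=x_2^2+\lambda\rho\,(v_1x_1)^2+2\rho v_2\,(v_1x_1)\,x_2\\
&\geq\tfrac12x_2^2+(\lambda\rho-2\rho^2v_2^2)(v_1x_1)^2 .
\end{align}
For large $\lambda$ this is nonnegative and vanishes only if $x_2=v_1=0$. Next take $T_2(x)=(x_1^2+x_2^2)\,x$. Then
\begin{equation}
dL_v(\partial_vT_2(x))=1+2(x_1v_1+x_2v_2)\,dL_v(x),
\end{equation}
which equals $1$ when $x_2=v_1=0$. By compactness $T_0=T_1+\eta T_2$ has the required property for small $\eta>0$.
\end{proof}

\subsection{The normal term}\label{subs:normal}
Let $\K=\R$ and $k=n$ if $n$ is odd, and let $\K=\C$ and $k=n/2$ if $n$ is even. Identify $\R^n=\K^k$ with the space of polynomials
\begin{equation}
x=x_0+x_1t+\dots+x_{k-1}t^{k-1},
\end{equation}
and $\R^{m_n}=\K^{2k-1}$ with the space of polynomials of degree at most $2k-2$. Both carry the real inner product $\langle x,y\rangle=\re\sum\bar x_iy_i$. Let $V_j\subset\K^k$ and $W_j\subset\K^{2k-1}$ be the subspaces of polynomials divisible by $t^j$. We build $G$ along the filtration
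\begin{equation}
0=V_k\subset V_{k-1}\subset\dots\subset V_1 ,
\end{equation}
adding at each step one of the cubic maps
\begin{equation}
g_{j,\lambda}:\K^k\to\K,\qquad g_{j,\lambda}(x)=x_j\bigl(\lambda|x_j|^2+|x|^2\bigr).
\end{equation}
\begin{lem}\label{lem:brick}
If $2\lambda|v_j|^2>|v|^2$, then the quadratic form $x\mapsto\re\bigl(\bar v_j\,\partial_vg_{j,\lambda}(x)\bigr)$ is positive definite.
\end{lem}
\begin{proof}
With $y=\re(\bar v_jx_j)$ the form equals
\begin{equation}
|v_j|^2\bigl(\lambda|x_j|^2+|x|^2\bigr)+2\lambda y^2+2y\langle x,v\rangle .
\end{equation}
The last two terms add up to at least $-\langle x,v\rangle^2/(2\lambda)$. So the form is at least $\bigl(|v_j|^2-|v|^2/(2\lambda)\bigr)|x|^2$.
\end{proof}
Let $G:\K^k\to\K^{2k-1}$ be cubic. We write $\Omega_j(G)$ for the set of those $v\in\K^k\setminus0$ for which there is $a\in W_j$ such that $\langle a,xv\rangle=0$ for all $x\in\K^k$ and $\langle a,\partial_vG\rangle$ is positive definite. Here $xv$ is the product of polynomials. The set $\Omega_j(G)$ is a cone, and $\Omega_j(G)\subset\Omega_{j-1}(G)$.
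\begin{lem}\label{lem:open}
Every $v\in\Omega_j(G)\cap V_j$ is an interior point of $\Omega_j(G)\subset\K^k$.
\end{lem}
\begin{proof}
For $u\in\K^k$ let $R_u:\K^k\to W_j$ be multiplication by $u$ followed by orthogonal projection to $W_j$. A vector $a\in W_j$ is orthogonal to all products $xu$ iff it is orthogonal to $\im R_u$. As $xv\in W_j$ for all $x$, the map $R_v$ is injective. So the orthogonal complement of $\im R_u$ in $W_j$ depends continuously on $u$ near $v$. Project the vector $a$ that serves for $v$ to this complement. Since positive definiteness is an open condition, the result serves for $u$.
\end{proof}
\begin{lem}\label{lem:normal}
For $j=k,k-1,\dots,1$ there is a cubic map $G_j:\K^k\to W_{j-1}$ such that $V_j\setminus0$ lies in the interior of $\Omega_{j-1}(G_j)$.
\end{lem}
\begin{proof}
Put $G_k=0$. Suppose that $G_{j+1}$ has been found, where $j\geq1$. Let $Z$ be the set of unit vectors of $V_j$ that are not interior points of $\Omega_j(G_{j+1})$. It is compact and disjoint from $V_{j+1}$. So we can choose $\lambda$ with $2\lambda|v_j|^2>1$ for all $v\in Z$. Define
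\begin{equation}
G_j:=G_{j+1}+g_{j,\lambda}\,t^{j-1}.
\end{equation}
The new term is orthogonal to $W_j$, hence
\begin{equation}
\Omega_j(G_{j+1})=\Omega_j(G_j)\subset\Omega_{j-1}(G_j).
\end{equation}
For $v\in Z$ take $a=v_jt^{j-1}$. This vector is orthogonal to $W_j$, which contains all products $xv$ and all values of $G_{j+1}$. Therefore $\langle a,\partial_vG_j\rangle=\re(\bar v_j\,\partial_vg_{j,\lambda})$, and this form is positive definite by lemma \ref{lem:brick}. We have shown that $V_j\setminus0\subset\Omega_{j-1}(G_j)$. As $V_j\subset V_{j-1}$, lemma \ref{lem:open} completes the induction.
\end{proof}

\subsection{Assembling the model}
\begin{proof}[Proof of proposition \ref{prop:model}]
Write $v=v_0+v'$, where $v_0$ lies in the space $P=\K$ of constant polynomials and $v'\in V_1$. Take $T$ from lemma \ref{lem:tangential}. By compactness there is $\kappa>0$ such that $dL_v(\partial_vT)$ is positive definite for all $v\neq0$ with $|v'|\leq\kappa|v_0|$. By lemma \ref{lem:normal} there is $\delta>0$ such that $\Omega_0(G_1)$ contains all $v\neq0$ with $|v_0|\leq\delta|v'|$. A rescaling makes these two cones cover everything. Put $Av=\delta\kappa\,v_0+v'$ and
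\begin{equation}
B(x,v):=(Ax)(Av),\qquad G:=G_1\circ A .
\end{equation}
The map $B$ is nonsingular and symmetric. If $|v'|\leq\kappa|v_0|$, then $a=0$ supports $v$. Otherwise $Av\in\Omega_0(G_1)$. Since $\partial_vG(x)=(\partial_{Av}G_1)(Ax)$, there is then a vector $a\perp B(\R^n,v)$ for which $\langle a,\partial_vG\rangle$ is positive definite. A sufficiently large multiple of $a$ supports $v$.
\end{proof}

\section{Supplying the ambient space with a norm}\label{sec:norm}
We now turn a cubic model into an isometric embedding. The norm is first defined on a thin cone around one tangent plane and then extended.

\subsection{Extension from a thin cone}
The next lemma is a variant of the extension lemma for pre-convex hypersurfaces in \cite[Section 3]{BI11}.
\begin{lem}\label{lem:extend}
Let $\Psi$ be a smooth function, positively homogeneous of degree two, on an open cone in $\R^n\times\R^m$ containing $(\R^n\setminus0)\times\{0\}$. Suppose that $\Hess\Psi$ is positive definite at the points of $(\R^n\setminus0)\times\{0\}$. Then there is a Minkowski norm $\Phi$ on $\R^n\times\R^m$ such that $\frac12\Phi^2=\Psi$ on a smaller open cone containing these points. If $\Psi$ is even, $\Phi$ may be taken symmetric.
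\end{lem}
\begin{proof}
Denote points by $(v,z)$ and put $s=|z|/|v|$, $L(v)=\Psi(v,0)$ and $D=\Psi-L$. Fix a smooth function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Given $\delta,\eta\in(0,1)$, there are smooth functions $\theta,\sigma:[0,\infty)\to[0,1]$ such that
\begin{itemize}
\item $\theta=0$ near $0$ and $\theta=1$ on $[\delta/2,\infty)$,
\item $\sigma=0$ on $[0,1]$ and $\sigma=1$ near $\infty$,
\item the first two derivatives of $\theta$ and $\sigma$ with respect to $\log s$ are at most $\eta$ in absolute value.
\end{itemize}
Since $\log s=\log|z|-\log|v|$, the derivatives of order $i=1,2$ of $\theta(s)$ and $\sigma(s)$ with respect to $(v,z)$ are $O(\eta)\min(|v|,|z|)^{-i}$. Define
\begin{equation}
\widetilde\Psi:=L+\chi(s/\delta)\,D+\tfrac12\Lambda\,\theta(s)|z|^2+\sigma(s)\bigl(|v|^2-L\bigr).
\end{equation}
For small $\delta$ this function is defined and smooth away from the origin. It is positively homogeneous of degree two and agrees with $\Psi$ for small $s$. It is even if $\Psi$ is. We choose $\delta$, $\Lambda$ and $\eta$, in this order, so that its Hessian is positive definite.\par
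Consider first the region $\delta/2\leq s\leq\delta$, normalised by $|v|=1$. There $\widetilde\Psi=L+\chi(s/\delta)D+\frac12\Lambda|z|^2$. Since $D(v,0)=0$, the function $D$ and its first two derivatives in $v$ are $O(\delta)$. The first two derivatives of $\chi(s/\delta)$ in $v$ are bounded independently of $\delta$. So for small $\delta$ the Hessian of $L+\chi(s/\delta)D$ in the variables $v$ alone is positive definite. Fix such a $\delta$, also small enough that $\Hess\Psi$ is positive definite for $s\leq\delta$. The region is compact, so the full Hessian of $\widetilde\Psi$ is positive definite on it once $\Lambda\geq1$ is large. Fix $\Lambda$.\par
In the two remaining regions we have
\begin{align}
\Hess\widetilde\Psi&=\Hess\Psi+\Lambda\theta\,|dz|^2+O(\Lambda\eta)&&\text{if }s\leq\delta/2,\\
\Hess\widetilde\Psi&=(1-\sigma)\Hess L+2\sigma|dv|^2+\Lambda|dz|^2+O(\eta)&&\text{if }s\geq\delta .
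\end{align}
Both are positive definite for small $\eta$. By Euler's identity $\widetilde\Psi$ is positive away from the origin, and $\Phi=(2\widetilde\Psi)^{1/2}$ is the required norm.
\end{proof}

\subsection{The norm near the tangent planes}
\begin{prop}\label{prop:embed}
Let $F$ be a Finsler metric near $0\in\R^n$ and suppose that $F(0,\cdot)$ has a cubic model of codimension $m$. Then a polynomial map of degree at most three embeds a neighbourhood of $0$ isometrically into $\R^{n+m}$ with some Minkowski norm. If $F$ is reversible, the norm may be taken symmetric.
\end{prop}
\begin{proof}
Let $(B,T,G)$ be the model and $L=\frac12F(0,\cdot)^2$. As $B$ is nonsingular, the subspaces
\begin{equation}
E_v:=B(\R^n,v)^\perp\subset\R^m
\end{equation}
form a smooth vector bundle $E$ over $\R^n\setminus0$. The supporting vectors make up an open subset of $E$ with nonempty convex fibers. Using a partition of unity, choose a smooth section $a(v)$ of supporting vectors over the unit sphere, and extend it positively homogeneously of degree one. Let $q_v$ be the positive definite form \eqref{eq:support} with $a=a(v)$. If $F$ is reversible, then $-a(-v)$ also supports $v$, so by averaging we may take $a$ odd.\par
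For a constant $K>0$ put
\begin{equation}
f(x):=\bigl(x-KT(x),\ \tfrac12B(x,x)-KG(x)\bigr)
\end{equation}
and define $\Theta:\R^n\times E\to\R^n\times\R^m$ by
\begin{equation}
\Theta(x,v,e):=df_xv+(0,e),\qquad e\in E_v .
\end{equation}
We have $\Theta(0,v,0)=(v,0)$ and $\Theta(x,cv,ce)=c\,\Theta(x,v,e)$ for real $c\neq0$. At $(0,v,0)$ the differential of $\Theta$ is
\begin{equation}\label{eq:dTheta}
\R^n\times\R^n\times E_v\ni(w,u,e)\mapsto\bigl(u,\ B(w,v)+e\bigr),
\end{equation}
which is an isomorphism. After dividing source and target by positive scalars, $\Theta$ is thus injective on the compact sphere $\{x=0,\,e=0\}$ and a local diffeomorphism at its points. Hence, for small $\delta$, it maps $\{|x|<\delta,\ |e|<\delta|v|\}$ diffeomorphically onto an open cone containing $(\R^n\setminus0)\times\{0\}$. For small $|\varepsilon|$ define $\Psi_\varepsilon$ on this cone by
\begin{equation}\label{eq:Psi}
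\Psi_\varepsilon\bigl(\Theta(x,v,e)\bigr):=\tfrac12F(\varepsilon x,v)^2+\langle a(v),e\rangle+\tfrac12K|e|^2 .
\end{equation}
This function is positively homogeneous of degree two and smooth jointly in $\varepsilon$ and its argument. It is even in the reversible case.\par
We compute the Hessian of $\Psi_0$ at a point $(v,0)$ with $|v|=1$. Fix $w,u\in\R^n$ and $e\in E_v$. Let $e_t$ be the orthogonal projection of $e$ to $E_{v+tu}$ and consider the curve $\gamma(t)=\Theta(tw,v+tu,te_t)$. Its initial velocity is given by \eqref{eq:dTheta}, so it is an arbitrary vector. Let $\ell$ be the linear form $\ell(y,z)=dL_v(y)+\langle a(v),z\rangle$. Using $a(v)\perp B(w,v)$ we find, up to terms $O(t^3)$,
\begin{align}
\Psi_0(\gamma(t))&=L(v+tu)+t\langle a(v+tu),e_t\rangle+\tfrac12Kt^2|e|^2,\\
\ell(\gamma(t))&=dL_v(v+tu)+t\langle a(v),e_t\rangle+t^2\langle a(v),B(w,u)\rangle-Kt^2q_v(w).
\end{align}
The difference has no term linear in $t$. So $(v,0)$ is a critical point of $\Psi_0-\ell$, and the value of $\Hess\Psi_0$ on $\gamma'(0)$ is the second derivative of this difference at $t=0$, namely
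\begin{equation}\label{eq:hessian}
d^2L_v(u,u)+2\langle da_v(u),e\rangle-2\langle a(v),B(w,u)\rangle+K\bigl(|e|^2+2q_v(w)\bigr).
\end{equation}
The first term is positive definite in $u$, and the coefficient of $K$ is positive definite in $(w,e)$. The two middle terms are bounded by $C|u|(|w|+|e|)$, where $C$ does not depend on $K$ or on the unit vector $v$. So we can fix $K$ such that \eqref{eq:hessian} is positive definite for all unit vectors $v$.\par
By compactness $\Hess\Psi_\varepsilon$ is positive definite at the same points for some $\varepsilon>0$. Let $\Phi$ be the norm obtained from $\Psi_\varepsilon$ by lemma \ref{lem:extend}. For small $x$ all nonzero vectors $df_xv=\Theta(x,v,0)$ lie in the cone where $\frac12\Phi^2=\Psi_\varepsilon$. So \eqref{eq:Psi} gives
\begin{equation}
\Phi(df_xv)=F(\varepsilon x,v).
\end{equation}
Hence $x\mapsto\varepsilon f(x/\varepsilon)$ is isometric for $F$ near $0$. Being an immersion, it embeds a neighbourhood of $0$.
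\end{proof}
Propositions \ref{prop:model} and \ref{prop:embed} prove part a) of theorem \ref{thm:main}.

\section{Violating the pasting conditions}\label{sec:violate}
\subsection{Two ways to obtain the infinitesimal conditions}
In this subsection $F$ is a Finsler metric on an open set $U\subset\R^n$, and $(V,\Phi)$ is a normed space of dimension $n+m$. The first lemma assumes regularity of the map only, the second of the norm only.
\begin{lem}\label{lem:pasteC2}
If $f:U\to V$ is a $C^2$ isometric immersion, then at every $x\in U$ the metric $F$ satisfies the infinitesimal pasting conditions for the second fundamental form of $f$ at $x$.
\end{lem}
\begin{proof}
Put $A=df_x$ and choose a splitting $V=\im A\oplus\R^m$. Write $d^2f_x=A\Gamma+\beta$ accordingly, so that $\beta$ is the second fundamental form. If $\beta(w,v)=0$ and $v\neq0$, then
\begin{equation}
df_{x+tw}\bigl(v-t\,\Gamma(w,v)\bigr)=Av+o(t).
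\end{equation}
Every norm is a Lipschitz function, so \eqref{eq:iso} gives
\begin{equation}
F\bigl(x+tw,\,v-t\,\Gamma(w,v)\bigr)=F(x,v)+o(t).
\end{equation}
Differentiating at $t=0$ we obtain \eqref{eq:paste}.
\end{proof}
\begin{lem}\label{lem:pasteC1}
Let $\Phi$ be a Minkowski norm. Then almost every $x\in U$ has the following property: if $(\R^n,F(x,\cdot))$ has a linear isometric embedding into $V$, then $F$ satisfies the infinitesimal pasting conditions at $x$ for some bilinear map $\beta:\R^n\times\R^n\to\R^m$, not necessarily symmetric.
\end{lem}
\begin{proof}
On the manifold of pairs $(x,A)$, with $x\in U$ and $A:\R^n\to V$ linear and injective, consider the smooth functions
\begin{equation}
h_v(x,A):=\Phi(Av)-F(x,v),\qquad v\in\R^n\setminus0 .
\end{equation}
Let $Z$ be their common zero set, and let $Z_r\subset Z$ be the set where their differentials span a space of dimension $r$. Each point of $Z_r$ has an open neighbourhood $O$ on which some $r$ of the functions have independent differentials. The common zero set $Y\subset O$ of these $r$ functions is a smooth manifold containing $Z\cap O$. At every point of $Z_r\cap O$ its tangent space is $\bigcap_v\ker dh_v$.\par
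Cover each $Z_r$ by countably many such neighbourhoods. By Sard's theorem, almost every $x$ is a regular value of all the corresponding projections $Y\to U$. Let $x$ be such a point and let $(x,A)\in Z$. Then $\bigcap_v\ker dh_v$ projects onto $\R^n$. So there are linear maps $A_w:\R^n\to V$, depending linearly on $w\in\R^n$, with
\begin{equation}\label{eq:Aw}
d\Phi_{Av}(A_wv)=F_x(x,v)\,w\qquad\text{for all }w\text{ and all }v\neq0 .
\end{equation}
Split $V=\im A\oplus\R^m$ and write $A_wv=A\Gamma(w,v)+\beta(w,v)$. Since $d\Phi_{Av}\circ A=F_v(x,v)$, equation \eqref{eq:Aw} becomes \eqref{eq:paste} when $\beta(w,v)=0$.
\end{proof}

\subsection{Solving the conditions for the explicit metric}
\begin{prop}\label{prop:finite}
Suppose that $F^*$ satisfies the infinitesimal pasting conditions for $\beta$ at some point $x\in U^*$. Then the set
\begin{equation}
S:=\bigl\{[v]\in\RP^{n-1}\bigm|\beta(w,v)=0\text{ for some }w\neq0\bigr\}
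\end{equation}
is finite.
\end{prop}
\begin{proof}
Put $\tau_j=v_j^2/|v|^2$. Dividing \eqref{eq:paste} by $F^*$ and using \eqref{eq:example} we get
\begin{equation}\label{eq:logs}
\sum_{i,j=1}^n w_i\,c_j\log(i+\tau_j)=R(w,v)\qquad\text{whenever }\beta(w,v)=0,\ v\neq0 .
\end{equation}
Here $R(w,v)=(\log F^*)_v(x,v)\,\Gamma(w,v)$ is a rational function of $(w,v)$, regular at all real points with $v\neq0$.\par
Suppose that the semialgebraic set $S$ is infinite. Then it contains a semialgebraic arc, and $w$ can be chosen semialgebraically along this arc. Semialgebraic functions of one variable are analytic and algebraic away from finitely many points \cite{BCR}. So on some interval there are nowhere vanishing analytic maps $v(s)$, $w(s)$, with algebraic components, such that $\beta(w(s),v(s))=0$ and $[v(s)]$ is not constant. The numbers $\tau_j$ determine $[v]$ up to finitely many possibilities, so some $\tau_{j_0}(s)$ is not constant.\par
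The components of $v$ and $w$ generate a finite extension of $\C(s)$. It is the field of meromorphic functions on a compact connected Riemann surface $X$. The functions $w_i$, $\tau_j$ and $R(w,v)$ belong to this field, and \eqref{eq:logs} holds on a small disc in $X$. For $h=1,\dots,n$ choose $p_h\in X$ with $\tau_{j_0}(p_h)=-h$. Continue \eqref{eq:logs} analytically along a loop that runs from the disc to a point near $p_h$, circles $p_h$ once and returns the same way, avoiding all poles and all zeros of the functions $i+\tau_j$. Meromorphic functions return to their initial values, while $\log(i+\tau_j)$ increases by $2\pi\sqrt{-1}\,\ord_{p_h}(i+\tau_j)$. Therefore
\begin{equation}\label{eq:monodromy}
\Bigl(\sum_{j=1}^nc_jQ_j\Bigr)w=0,\qquad\text{where }(Q_j)_{h,i}:=\ord_{p_h}(i+\tau_j).
\end{equation}
The $n\times n$ matrices $Q_j$ have integer entries, and $Q_{j_0}$ is diagonal with positive diagonal entries. So $\det\sum_jy_jQ_j$ is a nonzero polynomial in $y_1,\dots,y_n$ with integer coefficients. It does not vanish at the algebraically independent numbers $c_j$. Now \eqref{eq:monodromy} gives $w=0$, a contradiction.
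\end{proof}
\begin{proof}[Proof of parts b) and c) of theorem \ref{thm:main}]
Let $\dim V=n+m$. In the situation of b), lemma \ref{lem:pasteC2} gives a symmetric map $\beta$ with values in $\R^m$ to which proposition \ref{prop:finite} applies. Choose a linear form $\xi$ on $\R^n$ that vanishes on none of the finitely many lines in $S$. If $\beta(w,v)=0$ with $w,v\neq0$, then by symmetry both $[v]$ and $[w]$ belong to $S$. Hence
\begin{equation}
(w,v)\mapsto\bigl(\beta(w,v),\ \xi(w)\xi(v)\bigr)
\end{equation}
is nonsingular and symmetric, and $m+1\geq\nu(n)$.\par
If the conclusion of c) fails for $V$, then lemma \ref{lem:pasteC1} gives a map $\beta$ to which proposition \ref{prop:finite} applies. With $\xi$ as before, the restriction of $\beta$ to $\R^n\times\ker\xi$ is nonsingular. So $m\geq\mu(n)$, contrary to the assumption on $\dim V$.
\end{proof}

\section{Proving that the dimension is sharp}\label{sec:sharp}
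The first order conditions allow a second fundamental form with finitely many singular directions. To exclude these as well we look at jets of high order at one such direction.

\subsection{Functions that factor through a singular map}
Let $J^k_p$ be the vector space of $k$-jets at $0$ of smooth functions on $\R^p$. A smooth germ $g:(\R^p,0)\to(\R^{p+r},0)$ induces the linear map $g^*:J^k_{p+r}\to J^k_p$, $\varphi\mapsto\varphi\circ g$. We estimate its rank by comparison with the generic singular germ, which is the Whitney umbrella (a fold if $r=0$).
\begin{lem}\label{lem:corank}
Let $0\leq r<p$, $d=p-r$ and $k=2j+1$. If $dg_0$ is not injective, then the image of $g^*$ has codimension at least $\binom{j+d}{d}$ in $J^k_p$.
\end{lem}
\begin{proof}
The rank of $g^*$ is unchanged by changes of coordinates in source and target. It does not decrease under a sufficiently small perturbation of the $k$-jet of $g$. We need an upper bound on this rank, so we may apply both kinds of modification repeatedly.\par
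First perturb $g$ so that $dg_0$ has rank exactly $p-1$. In suitable coordinates
\begin{equation}
g(y,s)=\bigl(y,\,g_0(y,s),\dots,g_r(y,s)\bigr),\qquad y\in\R^{p-1},\ s\in\R,
\end{equation}
where each $g_i$ has zero differential at the origin. Adding a small multiple of $s^2$ to $g_0$ we arrange $\partial_s^2g_0(0)\neq0$. By the Morse lemma with parameters we can then change the coordinate $s$ so that $g_0=\pm s^2+\gamma(y)$. Write the Taylor series of the other components as
\begin{equation}
g_i=a_i(y,s^2)+s\,b_i(y,s^2),\qquad i=1,\dots,r,
\end{equation}
with $a_i,b_i$ in the maximal ideal $\mathfrak m$ of $\R[[y,\sigma]]$. Adding $\varepsilon sy_i$ to $g_i$, with $\varepsilon\neq0$ small, we make the linear parts of $b_1,\dots,b_r$ independent. Let $I$ be the ideal they generate. Then $\R[[y,\sigma]]/I$ is a power series ring in $d$ variables, so
\begin{equation}
H:=\R[[y,\sigma]]/(I+\mathfrak m^{j+1})
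\end{equation}
has dimension $\binom{j+d}{d}$.\par
Every series in $(y,s)$ is uniquely of the form $a(y,s^2)+s\,b(y,s^2)$. Send it to the class of $b$ in $H$. If a monomial $s\,y^\alpha s^{2i}$ has degree greater than $2j+1$, then $|\alpha|+i\geq j+1$. So we obtain a linear surjection $J^k_p\to H$. Finally, expand $\varphi\circ g$ in powers of $sb_1,\dots,sb_r$. The term of degree zero is even in $s$, and every other term is divisible by some $b_i(y,s^2)$. So the surjection vanishes on the image of $g^*$.
\end{proof}

\subsection{Counting the jets of induced metrics}
Put $N=3n-2$. The rays of tangent vectors over $\R^n$ are covered by the charts
\begin{equation}
\mathcal A=\{(x,v)\in\R^n\times\R^n\mid v_i=\epsilon\}\cong\R^{2n-1},\qquad 1\leq i\leq n,\quad\epsilon=\pm1 .
\end{equation}
Fix one of them. For a smooth map $f:\R^n\to\R^N$ let $h(x,v)$ be the first component of $df_xv$. On the part of $\mathcal A$ where $h>0$ define $g$, with values in $\R^{N-1}$, by
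\begin{equation}
df_xv=h(x,v)\cdot\bigl(1,\,g(x,v)\bigr).
\end{equation}
\begin{defn}
Let $\Sigma^k\subset J^k(\mathcal A,\R)$ be the set of $k$-jets of functions $h\cdot(\varphi\circ g)$, taken at points where $h>0$ and $dg$ is not injective. Here $f$ and $\varphi$ range over all smooth germs.
\end{defn}
\begin{lem}\label{lem:count}
For some $k$ the set $\Sigma^k$ is a finite union of submanifolds of codimension greater than $2n-1$.
\end{lem}
\begin{proof}
Let $k=2j+1$. The set $\Sigma^k$ does not change if we let $f$ range over polynomial maps of degree at most $k+1$ and $\varphi$ over polynomials of degree at most $k$. Consider the triples formed by such an $f$, a point of $\mathcal A$ where $h>0$ and $dg$ is not injective, and the $k$-jet at this point of some $h\cdot(\varphi\circ g)$. By the Tarski--Seidenberg theorem they form a semialgebraic set, and $\Sigma^k$ is a projection of it.\par
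Fix $f$ and the point. Multiplication by $h$ is invertible on jets, and lemma \ref{lem:corank} applies to $g$ with
\begin{equation}
p=2n-1,\qquad r=n-2,\qquad d=n+1 .
\end{equation}
So the jets obtained by varying $\varphi$ form a subspace of codimension at least $\binom{j+n+1}{n+1}$ in the fiber of $J^k(\mathcal A,\R)$. Allowing for the coefficients of $f$ we get
\begin{equation}
\operatorname{codim}\Sigma^k\geq\binom{j+n+1}{n+1}-N\binom{2j+2+n}{n}.
\end{equation}
The first term has degree $n+1$ in $j$ and the second has degree $n$, so the right hand side exceeds $2n-1$ for large $j$. A semialgebraic set is a finite union of submanifolds of at most its own dimension \cite{BCR}.
\end{proof}

\subsection{Generic metrics}
\begin{prop}\label{prop:generic}
For a residual set of Finsler metrics on $M$, every smooth isometric immersion of an open subset of $M$ into a Minkowski space of dimension at most $3n-2$ has nonsingular second fundamental form at every point. The same holds within the set of reversible metrics.
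\end{prop}
\begin{proof}
Finsler metrics form a nonempty open subset of $C^\infty(SM)$, where $SM$ is the unit sphere bundle of the auxiliary Riemannian metric. Reversible metrics form a nonempty open subset of $C^\infty(SM/\pm1)$. Both manifolds have dimension $2n-1$, and both function spaces are Baire spaces \cite[II.3]{GG}. The argument is the same in the two cases.\par
A countable atlas of $M$ gives a cover of $SM$ by countably many open pieces of charts $\mathcal A$. By homogeneity, the restrictions of $F$ to $SM$ and to $\mathcal A$ differ by a fixed positive factor, so their jet spaces are identified over each piece. Take $k$ from lemma \ref{lem:count}. By Thom's transversality theorem \cite[Theorem II.4.9]{GG}, the functions whose $k$-jet is transversal to countably many given submanifolds of the jet space form a residual set. For submanifolds of codimension greater than $2n-1$ transversality means disjointness. So for a residual set of metrics $F$, the $k$-jet of $F$ avoids $\Sigma^k$ in each of the charts.\par
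Let $F$ be such a metric and let $f$ be a smooth isometric immersion of an open set into $(V,\Phi)$, with $\dim V\leq N$. Suppose that the second fundamental form is singular at $x$. In a chart of the atlas this means
\begin{equation}
d^2f_x(w,v)=df_xu
\end{equation}
for some $u$ and some $w,v\neq0$. Rescale $v$ and $u$ by a positive number so that $(x,v)$ lies in one of the charts $\mathcal A$. Choose linear coordinates on $V$ in which the first component of $df_xv$ is positive. If $\dim V<N$, add zero components to $f$ and let $\Phi$ be independent of the new coordinates. Near $(x,v)$ equation \eqref{eq:iso} reads
\begin{equation}
F=h\cdot(\varphi\circ g),\qquad\text{where }\varphi=\Phi(1,\cdot)\text{ is smooth.}
\end{equation}
Choose $c\in\R$ such that the nonzero vector $(w,cv-u)$ is tangent to $\mathcal A$. The derivative of $(x,v)\mapsto df_xv$ along this vector is $c\,df_xv$, so the derivative of $g$ along it vanishes. Hence the $k$-jet of $F$ at $(x,v)$ belongs to $\Sigma^k$, a contradiction.
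\end{proof}
\begin{proof}[Proof of part d) of theorem \ref{thm:main}]
Let $F$ be as in proposition \ref{prop:generic}, and suppose that a nonempty open set has a smooth isometric immersion into a Minkowski space of dimension $n+m$ with $m<\nu(n)$. By \eqref{eq:trivial} we have $n+m\leq3n-2$. So the second fundamental form at any point is a nonsingular symmetric bilinear map $\R^n\times\R^n\to\R^m$. This contradicts the definition of $\nu(n)$.
\end{proof}
All parts of theorem \ref{thm:main} are now established.

\section{Notational conventions}\label{sec:conventions}
For vectors and linear maps:
\begin{enumerate}
\item $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $\perp$ refer to the standard real inner product of a coordinate space, never to a Minkowski norm.
\item $[v]\in\RP^{n-1}$ is the line spanned by $v\neq0$.
\item $\im A$ is the image of $A$, and $B(\R^n,v)$ is the image of $B(\cdot,v)$.
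\item A \emph{cone} is a set invariant under multiplication by positive numbers.
\end{enumerate}
For smooth maps and functions:
\begin{enumerate}
\item $df_x$ and $d^2f_x$ are the first and second differential of $f$ at $x$.
\item $\Hess\Psi$ is the second differential of $\Psi$, regarded as a quadratic form.
\item $J^k(\mathcal A,\R)$ is the manifold of $k$-jets of functions on $\mathcal A$.
\item A set of functions is \emph{residual} if it contains a countable intersection of open dense sets.
\end{enumerate}

\end{document}
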